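\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,mathrsfs,mathtools}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sG}{\mathsf{G}}
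\newcommand{\sC}{\mathsf{C}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\uu}{\mathsf{u}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\qH}{\mathrm{qH}}
\newcommand{\iH}{\mathrm{iH}}
\newcommand{\wH}{\mathrm{wH}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Kos}{\mathrm{K}}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Reduction and inverse-reduction functors in higher rank]{Reduction and inverse-reduction functors in higher rank:\\ standard $\mathsf{V}^{\mathsf{k}}(\mathfrak{sl}_n)$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

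\begin{abstract}
Fasquel, Fursman and Ridout computed the composition of quantum hamiltonian reduction with inverse reduction for $\fsl_2$. We compute it for every $\fsl_n$, every nilpotent orbit, every level and every spectral flow, with no hypothesis on the W-algebra module. The proof conjugates the BRST differential into a Koszul differential that involves only free fields, so no unbounded spectral sequence is needed. We also prove an analogue for category $\mathscr{O}$ of the principal W-algebras of all types. Finally, we determine the reductions of the costandard $\fsl_2$-modules at admissible level and find cohomology in arbitrarily high degrees.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $\fg$ be a simple Lie algebra and $f\in\fg$ a nilpotent element. Quantum hamiltonian reduction produces the W-algebra $\sW^\kk(\fg,f)$ from the affine vertex algebra $\sV^\kk(\fg)$, and it sends modules to modules \cite{FF,KRW}. Its effect on highest-weight modules has been studied in depth, particularly for principal $f$ \cite{FKW,Ara07,Dhi}.

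Inverse reduction \cite{Sem,Ada} works in the other direction. One embeds $\sV^\kk(\fg)$ in the tensor product of $\sW^\kk(\fg,f)$ with a free-field algebra, tensors a W-algebra module with a free-field module, and restricts. This produces relaxed highest-weight modules and their spectral flows, the standard modules on which much of the theory of weight modules is built.

It is natural to ask what happens when the two functors are composed. The difficulty is that the BRST complex of a standard module lacks the finiteness properties on which the usual arguments rely.

\subsection{Results}

For $\fg=\fsl_2$ and $\kk\ne-2$, the answer is known. Let $\qH_-$ be the minus reduction and $\iH^\ell_{[\lambda]}$ the inverse reduction with weight coset $[\lambda]$ and spectral flow $\ell$. Fasquel, Fursman and Ridout \cite[Thm.~1.1]{FFR} showed that
\begin{equation}\label{eq:FFR}
 (\qH^p_-\circ\iH^\ell_{[\lambda]})(\cM)\cong\delta_{p,0}\,\delta_{\ell,0}\,\cM
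\end{equation}
for Virasoro modules $\cM$. An essentially equivalent result had appeared in \cite{ACGY}. Two problems are deferred in \cite{FFR}: higher ranks, and the reducible costandard $\fsl_2$-modules.

In higher rank, embeddings of the required kind have been found for $\fsl_3$ \cite{ACG}, for hook-type orbits \cite{Feh}, for $\fsl_4$ \cite{FFFN} and, at generic level, for all orbits in type A \cite{BN}. Reduction by stages is studied in \cite{GJ}. To our knowledge, the reductions of the resulting standard modules have not been determined.

Let $\fg=\fsl_n$. We grade $\fg$ by the columns of the Young diagram of $f$ and write $\Delta_{>0}$ for the roots of positive degree. Let $\sF$ be the tensor product of $\rk f$ half-lattice algebras and $|\Delta_{>0}|-\rk f$ bosonic ghost systems. As a tool, we construct a Semikhatov embedding
\[
 \Phi\colon\sV^\kk(\fg)\hookrightarrow\sW^\kk(\fg,f)\otimes\sF
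\]
that is adapted to the BRST complex. It defines functors $\iH^\ell_{[\lambda]}$, where $[\lambda]\in(\CC/\ZZ)^{\rk f}$ and $\ell$ is a coweight (Definition~\ref{def:iH}). For $n=2$, they are the functors of \eqref{eq:FFR}. Spectral flow is denoted by $\sigma^\ell$.

\begin{theorem}[see Theorem~\ref{thm:flow}]\label{thm:A}
For every $n\ge2$, nilpotent $f\in\fsl_n$, level $\kk\in\CC$, coset $[\lambda]$, coweight $\ell$ and $\sW^\kk(\fsl_n,f)$-module $\cM$,
\begin{equation}\label{eq:main}
 (\qH^p_-\circ\iH^\ell_{[\lambda]})(\cM)\cong
 \begin{cases}
  \sigma^\ell(\cM)&\text{if $[\ell,f]=0$ and $p=-\sum_{\alpha\in\Delta_{>0}}\alpha(\ell)$,}\\
  0&\text{otherwise.}
 \end{cases}
\end{equation}
\end{theorem}

\noindent For principal $f$, this is exactly \eqref{eq:FFR}, now in every rank. We deduce it from a statement in which the free-field module is arbitrary as well. Below, $\Kos(\cN)$ is the Koszul complex \eqref{eq:Koszul}.

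\begin{theorem}[see Theorem~\ref{thm:Koszul}]\label{thm:B}
For every $\sW^\kk(\fsl_n,f)$-module $\cM$ and every $\sF$-module $\cN$, the BRST complex of the $\sV^\kk(\fsl_n)$-module $\cM\otimes\cN$ is isomorphic to $\cM\otimes\Kos(\cN)$. The induced isomorphisms
\[
 \qH^p(\cM\otimes\cN)\cong\cM\otimes\HH^p(\Kos(\cN))
\]
respect the action of the W-algebra.
\end{theorem}

\noindent Both theorems hold with $\sV^\kk(\fsl_n)$ replaced by any vertex algebra carrying integrable $\fsl_n$-currents, such as the simple quotient $\sL_\kk(\fsl_n)$.

For other types, we replace the embedding by the weighting functor of Nilsson and Mathieu \cite{Nil}, applied to the Whittaker modules of Dhillon and Raskin \cite{DR}.

\begin{theorem}[see Theorem~\ref{thm:types}]\label{thm:C}
Let $\fg$ be any simple Lie algebra, $f$ principal, $\kk$ non-critical and $[\lambda]$ a coset of the root lattice. There is a functor $\wH_{[\lambda]}$ from category $\mathscr{O}$ of $\sW^\kk(\fg,f)$ to weight $\sV^\kk(\fg)$-modules with weights in $[\lambda]$ such that
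\[
 (\qH^p_-\circ\sigma^\ell\circ\wH_{[\lambda]})(\cM)\cong\delta_{p,\,\rk\fg-|\Delta_{>0}|}\,\delta_{\ell,0}\,\cM .
\]
\end{theorem}

We also solve the second problem of \cite{FFR}. This needs only the rank-one formula and a vanishing lemma. The notation is recalled in Section~\ref{sec:adm}.

\begin{corollary}[see Theorem~\ref{thm:costandard}]
Let $\kk=-2+\uu/\vv$ be admissible with $\vv>1$. The minus reduction of the costandard $\sL_\kk(\fsl_2)$-module $\sigma^\ell(\cR^+_{r,s})$ vanishes for $\ell>0$ and is $L_{r,s}$, in degree $0$, for $\ell=0$. For $\ell<0$, it vanishes if $\vv$ divides $s-\ell$. Otherwise, it consists of one simple module in each of the degrees $p_0$ and $p_0+1$, where $p_0=-\ell-1-\lfloor(s-\ell)/\vv\rfloor$.
\end{corollary}

Three limitations should be noted. In type A, we use one good grading for each orbit, and we have not compared $\Phi$ with the earlier embeddings when $n>2$. In other types, we only treat principal $f$.

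The construction of $\Phi$ removes one matrix column at a time. It is modelled on Joseph's preparation theorem \cite{Jos} and on the derivatives of Bernstein and Zelevinsky \cite{BZ}. Simplifying a BRST operator by conjugation is a familiar device in string theory, see for example \cite{IK}. The essential point here is that the conjugating operators are defined on every module (Lemma~\ref{lem:nilpotent}).

\subsection{Structure of the paper}

Section~\ref{sec:prelim} fixes conventions and explains how to invert a field. Theorem~\ref{thm:B} is proved in Section~\ref{sec:noflow}, and Theorems~\ref{thm:A} and~\ref{thm:C} in Section~\ref{sec:flow}. Section~\ref{sec:adm} treats admissible-level $\fsl_2$. The Koszul cohomologies used throughout are computed in Appendix~\ref{app}.

\subsection{Notation}

Modules are weak modules: no grading or finiteness is assumed. We write $A(z)=\sum_jA_{(j)}z^{-j-1}$. If $A$ has weight $\Delta$ for a given grading, then $A_j=A_{(j+\Delta-1)}$ is the mode that lowers weights by $j$. The vacuum is $\vac$, and the zero vertex algebra is allowed.

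\section{Preliminaries}\label{sec:prelim}

\subsection{Quantum hamiltonian reduction}

Fix a Cartan subalgebra $\fh\subset\fg$ and a coweight $\xi$ defining a good $\ZZ$-grading with $f\in\fg_{-1}$. Put $\fm=\fg_{>0}$ and $\chi=(f,\cdot\,)$. Choose root vectors $e_\alpha$, with structure constants $C_{\alpha\beta}^\gamma$, and put $\chi_\alpha=\chi(e_\alpha)$.

Let $\fa\subseteq\fm$ be a subalgebra spanned by root vectors. The ghost system $\Lambda(\fa)$ has odd generators $\varphi_\alpha$ and $\varphi^*_\alpha$ for $e_\alpha\in\fa$. They have ghost numbers $-1$ and $1$ and satisfy $\varphi_\alpha(z)\varphi^*_\beta(w)\sim\delta_{\alpha,\beta}/(z-w)$. If a vertex algebra $\sU$ contains level-zero $\fa$-currents $J^\alpha$, then
\begin{equation}\label{eq:Q}
 Q=\sum_\alpha(J^\alpha+\chi_\alpha)\varphi^*_\alpha-\frac12\sum_{\alpha,\beta,\gamma}C^\gamma_{\alpha\beta}\no{\varphi^*_\alpha\varphi^*_\beta\varphi_\gamma}
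\end{equation}
satisfies $Q_{(0)}Q=0$. For a $\sU$-module $\cX$, we write $\HH^\bullet(\fa,\cX)$ for the cohomology of $Q_{(0)}$ on $\cX\otimes\Lambda(\fa)$. It is a module over $\HH^0(\fa,\sU)$. The reduction functors are $\qH^p=\HH^p(\fm,-)$, and $\sW^\kk(\fg,f)=\qH^0(\sV^\kk(\fg))$.

Since fermionic modes cannot be repeated, we have the following estimate for any assignment of weights to the ghosts, with suitable constants $\varepsilon>0$ and $C$:
\begin{equation}\label{eq:Pauli}
 \text{a non-zero monomial in $\Lambda(\fa)$ with $P$ creation modes has weight at least $\varepsilon P^2-C$.}
\end{equation}
Recall also that
\begin{equation}\label{eq:homotopy}
 [Q_{(0)},\varphi_{\alpha(j)}]=J^\alpha_{(j)}+\chi_\alpha\delta_{j,-1}+B^\alpha_{(j)},\qquad B^\alpha=\sum_{\beta,\gamma}C^\gamma_{\alpha\beta}\no{\varphi_\gamma\varphi^*_\beta}.
\end{equation}

\begin{lemma}\label{lem:vanish}
Each $B^\alpha_{(j)}$ is locally nilpotent. If $J^\alpha_{(j)}+\chi_\alpha\delta_{j,-1}$ is bijective on $\cX$ for some $e_\alpha\in\fa$ and $j\in\ZZ$, then $\HH^\bullet(\fa,\cX)=0$.
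\end{lemma}
\begin{proof}
The $P$-th power of $B^\alpha_{(j)}$ adds $P\alpha$ to the $\fh$-weight, so the number of creation modes grows at least linearly in $P$. It changes the conformal weight only linearly. By \eqref{eq:Pauli}, it kills any given vector for large $P$. Under the stated hypothesis, \eqref{eq:homotopy} is therefore the sum of a bijection and a commuting locally nilpotent operator. It is thus a bijective chain map that is homotopic to zero.
\end{proof}

\subsection{Spectral flow and free fields}

Let $J$ be a Heisenberg current such that $J_{(0)}$ is semisimple with integer eigenvalues and the $J_{(j)}$ with $j>0$ are locally nilpotent. Following Li \cite{Li}, the spectral flow $\sigma^J(\cX)$ is the space $\cX$ on which a state $A$ acts through the field of
\[
 z^{J_{(0)}}\exp\Bigl(-\sum_{j>0}\frac{(-z)^{-j}}{j}J_{(j)}\Bigr)A .
\]
Flows by currents of one Heisenberg algebra compose additively. For a coweight $\ell$, we abbreviate $\sigma^{J^\ell}$ to $\sigma^\ell$. It replaces $J^\alpha(z)$ by $z^{\alpha(\ell)}J^\alpha(z)$. The minus reduction of \cite{FKW} is
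\begin{equation}\label{eq:minus}
 \qH^p_-=\qH^{p-\nu}\circ\sigma^\xi,\qquad\nu=\sum_{\alpha\in\Delta_{>0}}\bigl(\alpha(\xi)-1\bigr).
\end{equation}
The shift places the ghost vacuum attached to $t\fm[t]$ in degree $0$. For $\fsl_2$, we have $\nu=0$ and the constraint is $e_{(0)}=-1$, as in the computations of \cite{FFR}.

The bosonic ghost system $\sG$ is generated by $\beta$ and $\gamma$ with $\beta(z)\gamma(w)\sim1/(z-w)$. The half-lattice algebra $\Pi$ is generated by $c$, $d$ and $e^{\pm c}$. Its defining relations are $e^ce^{-c}=\vac$, $\partial e^{\pm c}=\pm ce^{\pm c}$ and
\[
 c(z)d(w)\sim\frac{2}{(z-w)^2},\qquad d(z)e^{\pm c}(w)\sim\frac{\pm2e^{\pm c}(w)}{z-w},
\]
the other expansions being regular. For $j\in\ZZ$ and $[\lambda]\in\CC/\ZZ$, put
\[
 \sG^j=\sigma^{j\no{\gamma\beta}}(\sG),\qquad\Pi^j_{[\lambda]}=\sigma^{jd/2+\lambda c}(\Pi).
\]
These flows multiply $\gamma(z)$ and $e^c(z)$, respectively, by $z^j$.

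For $\alpha\in\Delta_{>0}$, let $(\sF_\alpha,x_\alpha)$ be a copy of $(\Pi,e^c)$ if $\chi_\alpha\ne0$ and a copy of $(\sG,\gamma)$ if $\chi_\alpha=0$. Put $\sF=\bigotimes_\alpha\sF_\alpha$. The Koszul complex of an $\sF$-module $\cN$ is
\begin{equation}\label{eq:Koszul}
 \Kos(\cN)=\bigl(\cN\otimes\Lambda(\fm),\,K_{(0)}\bigr),\qquad K=\sum_\alpha(x_\alpha+\chi_\alpha)\varphi^*_\alpha .
\end{equation}
We use the same notation when $\alpha$ runs over a subset of $\Delta_{>0}$.

\subsection{Localisation}

The next lemma adapts to vertex algebras the Ore localisation used for weight modules in \cite{Mat}.

\begin{lemma}\label{lem:loc}
Let $x\in\sU$ be such that, for all $j\ge0$, $x_{(j)}x=0$ and $x_{(j)}$ is locally nilpotent. Put $X=x_{(-1)}$. Then $\sU_x=\CC[X^{\pm1}]\otimes_{\CC[X]}\sU$ is a vertex algebra and $\sU\to\sU_x$ is a homomorphism. It is generated by the image of $\sU$ and a state $x^{-1}$ whose field is inverse to $x(z)$. The construction is functorial in $(\sU,x)$.
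\end{lemma}
\begin{proof}
We have $[X,A(z)]=(\theta A)(z)$, where $\theta=\sum_{j\ge0}(-1)^jz^{-j-1}x_{(j)}$ is locally nilpotent. Moreover, $[\partial,X]$ commutes with $X$. So $\ad X$ is locally nilpotent on the algebra generated by $\partial$ and the modes of $\sU$, and the powers of $X$ form an Ore set. This algebra therefore acts on $\sU_x$, with
\begin{equation}\label{eq:Ore}
 A(z)X^{-m}u=\sum_{i\ge0}\binom{-m}{i}X^{-m-i}\bigl((-\theta)^iA\bigr)(z)\,u .
\end{equation}
The sum is finite. The $A(z)$ are thus mutually local, translation-covariant fields on $\sU_x$.

Write $x(z)=x_+(z)+x_-(z)$, where $x_-(z)$ is the singular part and $x_+(z)=X+O(z)$. Then
\begin{equation}\label{eq:inverse}
 y(z)=\sum_{i\ge0}x_+(z)^{-i-1}\bigl(-x_-(z)\bigr)^i
\end{equation}
is a translation-covariant field, inverse to $x(z)$, that is regular on $\vac$ and commutes with itself. Put $\Theta=\sum_{j\ge0}(z-w)^{-j-1}x_{(j)}$. The commutators $[x_-(z),A(w)]$ and $[A(w),x_+(z)]$ are the two expansions of $(\Theta A)(w)$. By Taylor's formula, $y(z)A(w)$ and $A(w)y(z)$ are the two expansions of the finite sum
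\begin{equation}\label{eq:Wick}
 \sum_{i\ge0}(-1)^i\no{y(z)^{i+1}(\Theta^iA)(w)},
\end{equation}
in which $x_+$ is ordered to the left and $x_-$ to the right. Hence $y$ and $A$ are local.

Moving $X^{-m}$ to the right in $X^{-m}u_{(-1)}\vac$ and using $X^{-m}\vac=y_{(-1)}^m\vac$ shows that these fields generate $\sU_x$. The existence theorem \cite[Thm.~4.5]{Kac} now gives the vertex algebra structure. Functoriality is clear from \eqref{eq:Ore} and \eqref{eq:inverse}.
\end{proof}

\section{Reduction without spectral flow}\label{sec:noflow}

Throughout this section, $\fg=\fsl_n$. The strategy is as follows.
\begin{enumerate}
 \item Write $\fm$ as an iterated semidirect product of abelian subalgebras, one for each matrix column.
 \item Invert one current in the last column and split off free fields.
 \item Conjugate the differential so that this column decouples from the others.
 \item Repeat with the commutant of the free fields.
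\end{enumerate}

\subsection{A chain of subalgebras}

Draw the Young diagram whose rows are the Jordan blocks of $f$. Number its boxes $1,\dots,n$ down the columns, from left to right. Let $q$ be the height of the first column and $\col(i)$ the column containing $i$. For $b>q$, let $\pi(b)$ be the left neighbour of $b$. With $E_{ij}$ denoting the traceless part of a matrix unit, we take
\[
 f=\sum_{b>q}E_{b,\pi(b)},\qquad[\xi,E_{ij}]=\bigl(\col(j)-\col(i)\bigr)E_{ij}.
\]
This grading is good \cite{EK}. Let $\alpha_{ij}$ be the root of $E_{ij}$ and put $\alpha_b=\alpha_{\pi(b),b}$. Then $\chi_\alpha=1$ if $\alpha$ is one of the $\alpha_b$, and $\chi_\alpha=0$ otherwise.

For $q\le b\le n$, define
\begin{align*}
 I_b&=\{i\mid\col(i)<\col(b)\},\\
 P_b&=\{(i,j)\mid i\in I_b,\ j\le b,\text{ and $j\notin I_b$ if $i=\pi(b')$ for some $b'>b$}\},\\
 \fh_b&=\{h\in\fh\mid\alpha_{b'}(h)=0\text{ for all }b'>b\}
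\end{align*}
and
\[
 \fq_b=\fh_b+\spn\{E_{ij}\mid(i,j)\in P_b\},\qquad\fu_b=\spn\{E_{ib}\mid i\in I_b\},\qquad\fm_b=\bigoplus_{b'\le b}\fu_{b'}.
\]
Thus $\fm_n=\fm$ and $\fm_q=0$, while $\fq_q$ is the centraliser $\fh^f$ of $f$ in $\fh$. Let $\fl_b$ be spanned by $\fh_b$ and the $E_{ij}$ with $(i,j)\in P_b$ and $j<b$.

\begin{lemma}\label{lem:chain}
Let $b>q$ and $a=\pi(b)$. Then $\fq_b=\fl_b\ltimes\fu_b$ is a Lie algebra in which $\fu_b$ is an abelian ideal. It contains $\fm_b$ and the $E_{ai}$ with $i\in I_b$. Moreover, $\fh_b=\CC E_{aa}\oplus\fh_{b-1}$, $\fq_{b-1}\subseteq\fl_b$ and $\chi([\fq_{b-1},\fu_b])=0$.
\end{lemma}
\begin{proof}
Suppose that $(i,j),(j,k)\in P_b$. Then $j\in I_b$, so $i$ is not of the form $\pi(b')$ with $b'>b$, and so $(i,k)\in P_b$. As $b\notin I_b$, the first assertion follows.

Next, let $E_{ij}\in\fm_b$ with $i=\pi(b')$ and $b'>b$. Then $\col(i)\ge\col(b)-1$, whence $j\notin I_b$. So $\fm_b\subseteq\fq_b$. The assertions about $E_{ai}$ and $\fh_b$ hold because $\pi$ is injective.

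If $\col(b-1)=\col(b)$, then $P_{b-1}$ is $P_b$ with the pairs $(a,j)$, $j\in I_b$, removed. Otherwise, $I_{b-1}$ contains no $\pi(b')$ with $b'\ge b$. In both cases, $P_{b-1}$ is a subset of $P_b$ that avoids these pairs. Since $\chi([E_{ij},E_{kb}])=\delta_{i,a}\delta_{j,k}$ for $i,k\in I_b$, the last assertions follow.
\end{proof}

\begin{definition}
Let $\fq$ be $\fg$ or one of the $\fq_b$. An \emph{integrable $\fq$-algebra} is a vertex algebra $\sU$ with $\fq$-currents $J^y$, $y\in\fq$, such that:
\begin{itemize}
 \item their level is an invariant form $\kappa$ on $\fq$ that is also $\fh$-invariant;
 \item their non-negative modes integrate to an algebraic action of the arc group of the connected subgroup of $\mathrm{PGL}_n$ with Lie algebra $\fq$.
\end{itemize}
\end{definition}

\noindent The universal affine vertex algebra $\sV^\kappa(\fq)$ and its quotients are examples. By $\fh$-invariance, $\kappa$ can pair a root vector $E_{ij}$ only with $E_{ji}$. In particular, $\kappa(\fu_b,\fq_b)=0$ and $\kappa(\fm_b,\fm_b)=0$.

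\subsection{Splitting off one column}

Fix $b>q$ and an integrable $\fq_b$-algebra $\sU$. Put $a=\pi(b)$, $H=E_{aa}$ and $x=J^{E_{ab}}$. Let $\sF_b$ be the tensor product of the $\sF_\alpha$ over the roots of $\fu_b$. Lemma~\ref{lem:loc} applies to $x$. In $\sU_x$, we set
\begin{equation}\label{eq:free}
 e^{\pm c}=x^{\pm1},\quad c=x^{-1}\partial x,\quad d=2J^H-\kappa(H,H)c,\quad\gamma_i=J^{E_{ib}},\quad\beta_i=x^{-1}J^{E_{ai}},
\end{equation}
where $i\in I_b\setminus\{a\}$. The factors in each product commute.

\begin{lemma}\label{lem:split}
The fields \eqref{eq:free} define a homomorphism $\sF_b\to\sU_x$. If $\sU'$ is the commutant of its image, then $\sU_x\cong\sU'\otimes\sF_b$.
\end{lemma}
\begin{proof}
By \eqref{eq:Wick}, $x^{-1}$ commutes with the $J^{E_{ib}}$ and $J^{E_{ai}}$, and $J^H(z)x^{-1}(w)\sim-x^{-1}(w)/(z-w)$. It follows that $J^H(z)c(w)\sim1/(z-w)^2$ and that $J^H$ commutes with $\beta_i$ and $\gamma_i$. Together with $[E_{ai},E_{jb}]=\delta_{i,j}E_{ab}$, this gives the relations of $\sF_b$.

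We claim that the non-negative modes of $c$, $\beta_i$ and $\gamma_i$ are locally nilpotent on $\sU_x$. Each of these states lies in a commutative subalgebra generated by $x^{-1}$ and some commuting root currents, including $x$. Consider the ideal generated by the non-negative modes of those currents, and filter $\sU_x$ by the annihilators of its powers. The filtration is exhaustive by integrability. On the graded pieces, the generating fields of the subalgebra have no singular part, by \eqref{eq:inverse}, so none of its fields has one. This proves the claim.

For $j>0$, we have
\[
 J^H_{(j)}X^{-m}u=X^{-m}J^H_{(j)}u-mX^{-m-1}x_{(j-1)}u .
\]
Long words in $J^H_{(j)}$ and $x_{(j-1)}$ kill $u\in\sU$, because both lie in the Lie algebra of one pro-unipotent subgroup. Thus $J^H_{(j)}$, and hence $d_{(j)}$, is locally nilpotent on $\sU_x$.

The algebraic Stone--von Neumann theorem \cite[Thm.~1.7.3]{FLM} now gives $\sU_x=\Omega\otimes\mathrm{Fock}$. Here, the oscillators are all modes of the $\beta_i$ and $\gamma_i$ and the non-zero modes of $c$ and $d$, while $\Omega$ is the joint kernel of the annihilators. Stripping the usual exponentials of the $c_{(j)}$, $j\ne0$, from $e^{\pm c}(z)$ leaves series $Z^\pm(z)$ that commute with the oscillators and satisfy $z\partial_zZ^\pm=\pm c_{(0)}Z^\pm$. As $c_{(0)}$ is locally nilpotent, the $Z^\pm$ do not depend on $z$. They are mutually inverse, so $c_{(0)}=0$.

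Finally, $d_{(0)}=2J^H_{(0)}$ is semisimple with even eigenvalues, which $Z^\pm$ shifts by $\pm2$. Hence $\Omega=\Omega_0\otimes\CC[Z^+,Z^-]$, where $\Omega_0=\Omega\cap\ker d_{(0)}$. The space $\Omega_0$ is precisely the commutant.
\end{proof}

Let $\Phi_b\colon\sU\to\sU'\otimes\sF_b$ be the resulting homomorphism. On its kernel and cokernel, $X$ is locally nilpotent, so $X+1$ is bijective. Lemma~\ref{lem:vanish} therefore gives
\begin{equation}\label{eq:qis}
 \HH^\bullet(\fa,\sU)\xrightarrow{\ \sim\ }\HH^\bullet(\fa,\sU'\otimes\sF_b),\qquad\text{for $\fa=\fu_b$ and $\fa=\fm_b$.}
\end{equation}
The BRST current of $\fu_b$ is the Koszul current $K_b$ of $\sF_b$, and $\Kos(\sF_b)$ has cohomology $\CC\vac$ by Proposition~\ref{prop:Koszul}. So \eqref{eq:qis} identifies $\HH^\bullet(\fu_b,\sU)$ with $\sU'$.

For $y\in\fq_{b-1}$, let $\widehat J^y$ be the sum of $J^y$ and the ghost current that implements $\ad y$ on $\Lambda(\fu_b)$. It is a cocycle, because $\chi([y,\fu_b])=0$ and $\kappa(y,\fu_b)=0$. Let $J'^y\in\sU'$ represent its class. These currents have level $\kappa(y,y')+\tr_{\fu_b}(\ad y\ad y')$. Integrability passes from $\sU\otimes\Lambda(\fu_b)$ to its cohomology, so \emph{$\sU'$ is an integrable $\fq_{b-1}$-algebra}. All of this is natural in $\sU$.

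\subsection{Conjugating the differential}

Let $Q_b$ be the BRST current of $\fm_b$ built from the $J^y$, and $Q_{b-1}$ that of $\fm_{b-1}$ built from the $J'^y$. Our aim is to conjugate $Q_b$ into $Q_{b-1}+K_b$. By naturality, we may look for the conjugating elements in the universal case $\sV=\sV^\kappa(\fq_b)$.

Give the $\fu_b$-currents weight $0$ and the $\fl_b$-currents weight $1$. This defines a non-negative grading on $\sV_x=\sV'\otimes\sF_b$. The weight-zero subspace is $\CC[x^{\pm1},\gamma_i]=(\sF_b)_0$, so $\sV'_0=\CC\vac$. Modulo $(\sF_b)_1$, the weight-one subspace is $\sV'_1\otimes(\sF_b)_0$, and it is generated over $(\sF_b)_0$ by the $\fl_b$-currents. So $\sV'_1$ is finite-dimensional.

Give $(\varphi_\alpha,\varphi^*_\alpha)$ the weights $(0,1)$ for roots of $\fu_b$ and $(1,0)$ for roots of $\fm_{b-1}$. Then
\[
 \sC=\sV_x\otimes\Lambda(\fm_b)=\sC'\otimes\Kos(\sF_b),\qquad\text{where }\sC'=\sV'\otimes\Lambda(\fm_{b-1}),
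\]
is non-negatively graded. We say that an element has bidegree $(i,j)$ if its ghost numbers for $\fm_{b-1}$ and $\fu_b$ are $i$ and $j$. The zeroth product makes $\mathfrak L=\sC_{\le1}/\partial\sC_0$ a Lie superalgebra, which acts on $\sC$-modules by $A\mapsto A_{(0)}$. It contains $Q_b$, $Q_{b-1}$ and $K_b$, and only finitely many bidegrees occur in it.

\begin{lemma}\label{lem:conjugate}
There are $R_1,\dots,R_t\in\mathfrak L$, with $R_j$ of bidegree $(j,-j)$, such that
\[
 e^{\ad R_t}\cdots e^{\ad R_1}Q_b=Q_{b-1}+K_b .
\]
\end{lemma}
\begin{proof}
Equip $\sC$ with the differential $K_{b(0)}$, which preserves weights. The inclusion $\sC'\subset\sC$ is a quasi-isomorphism. Compare the exact sequence
\[
 0\longrightarrow\CC\vac\longrightarrow\sC_0\xrightarrow{\ \partial\ }\sC_{\le1}\longrightarrow\mathfrak L\longrightarrow0
\]
with its analogue for $\sC'$. We find that the cohomology of $\ad K_b$ on $\mathfrak L$ is $\sC'_{\le1}/\partial\sC'_0$. In particular, it vanishes in bidegree $(i,j)$ whenever $j\ne0$.

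Suppose that $Q_b$ has been conjugated into
\[
 \widetilde Q=K_b+Q_{b-1}+S_j+S_{j+1}+\cdots,
\]
with $S_i$ of bidegree $(i,1-i)$. We show that $S_j=[K_b,R_j]$ for some $R_j$ of bidegree $(j,-j)$.

The starting point is $j=1$ and $\widetilde Q=Q_b$. Here \eqref{eq:Q} gives $S_1=\sum_\alpha(\widehat J^\alpha-J'^\alpha)\varphi^*_\alpha$, summed over the roots of $\fm_{b-1}$. This is exact by the definition of $J'^\alpha$. For $j\ge2$, take the component of bidegree $(j,2-j)$ in $[\widetilde Q,\widetilde Q]=0$. Since $[Q_{b-1},Q_{b-1}]=0$, it reads $[K_b,S_j]=0$. As $1-j\ne0$, the cocycle $S_j$ is exact.

Applying $e^{\ad R_j}$ removes $S_j$ and otherwise changes only terms whose first degree exceeds $j$. The process therefore terminates.
\end{proof}

It remains to exponentiate the $R_j$ on modules. This is possible because the ghosts require an energy that grows quadratically, whereas the bosonic fields can only supply one that grows linearly.

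\begin{lemma}\label{lem:nilpotent}
Let $R\in\sC_{\le1}$ have bidegree $(j,-j)$ with $j\ge1$. For every $\sV_x$-module $\cX$, the operator $R_{(0)}$ is locally nilpotent on $\cX\otimes\Lambda(\fm_b)$.
\end{lemma}
\begin{proof}
Consider the finite set of fields consisting of $c$, $d$, $e^{\pm c}$, the $\beta_i$, the $\gamma_i$ and a basis of $\sV'_1$. For two such fields, $[A_m,A'_{m'}]$ is a linear combination of their modes of index $m+m'$ and of $\delta_{m+m',0}$. Given $w\in\cX$, choose $N\ge0$ such that all their modes of index greater than $N$ kill $w$. Then
\begin{equation}\label{eq:linear}
 A^1_{m_1}\cdots A^L_{m_L}w=0\qquad\text{whenever }m_1+\dots+m_L>NL .
\end{equation}
Indeed, some $m_i$ exceeds $N$. Moving that mode to the right leaves shorter words with the same total index, so \eqref{eq:linear} follows by induction on $L$.

Write $R=\sum_kY^k\otimes\psi^k$, a finite sum with homogeneous $Y^k\in\sV_x$ and $\psi^k\in\Lambda(\fm_b)$. Each $Y^k$ is a normally ordered polynomial in the above fields and their derivatives. Let $L_0$ bound the degrees of these polynomials. The operator $R_{(0)}$ is a sum of terms $Y^k_m\otimes\psi^k_{m'}$ with $m+m'\in\{0,1\}$.

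Fix a monomial $\eta\in\Lambda(\fm_b)$ and consider a term of $R_{(0)}^P(w\otimes\eta)$ whose ghost factor is non-zero. This factor has $\fm_{b-1}$-ghost number at least $P-O(1)$. By \eqref{eq:Pauli}, the indices $m'$ then sum to at most $-\varepsilon P^2+O(P)$. So the indices $m$ sum to at least $\varepsilon P^2-O(P)$. The other factor is a sum of words of length at most $L_0P$, with this total index, applied to $w$. By \eqref{eq:linear}, it vanishes once $P$ exceeds a bound that does not depend on the term.
\end{proof}

\subsection{The composition functor}

\begin{theorem}\label{thm:Koszul}
Let $\sU$ be an integrable $\fsl_n$-algebra and put $\sW=\qH^0(\sU)$. There is a homomorphism $\Phi\colon\sU\to\sW\otimes\sF$, natural in $\sU$, with the following property. For every $\sW$-module $\cM$ and $\sF$-module $\cN$, the BRST complex of the $\sU$-module $\cM\otimes\cN$ is naturally isomorphic to $\cM\otimes\Kos(\cN)$, and
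\[
 \qH^p(\cM\otimes\cN)\cong\cM\otimes\HH^p(\Kos(\cN))
\]
as $\sW$-modules, for all $p\in\ZZ$.
\end{theorem}
\begin{proof}
Put $\sU_n=\sU$ and $\sU_{b-1}=(\sU_b)'$. Composing the $\Phi_b$ gives a homomorphism $\Phi\colon\sU\to\sU_q\otimes\sF$. Let $\cX$ be a module over $\sU_q\otimes\sF$. For each $b$, Lemmas~\ref{lem:conjugate} and~\ref{lem:nilpotent} give an invertible operator
\[
 g_b=e^{R_{t(0)}}\cdots e^{R_{1(0)}}
\]
on $\cX\otimes\Lambda(\fm)$. It preserves the total ghost number and conjugates $Q_{b(0)}$ into $Q_{b-1(0)}+K_{b(0)}$. It is built from $\sU_{b-1}\otimes\sF_b\otimes\Lambda(\fm_b)$, so it commutes with $K_{b'(0)}$ for $b'>b$. Hence $g=g_{q+1}\cdots g_n$ satisfies
\begin{equation}\label{eq:gQg}
 g\,Q_{(0)}\,g^{-1}=K_{(0)} .
\end{equation}
This is the required isomorphism of complexes.

Zero modes of even fields are derivations. For $\cX=\sU_q\otimes\sF$, the operator $g$ is therefore an automorphism of the vertex superalgebra $\sU_q\otimes\sF\otimes\Lambda(\fm)$. For arbitrary $\cX$, we have
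\begin{equation}\label{eq:gAg}
 g\,A(z)\,g^{-1}=(gA)(z).
\end{equation}
By \eqref{eq:qis}, each map
\[
 g_b\circ\Phi_b\colon\sU_b\otimes\Lambda(\fm_b)\longrightarrow\bigl(\sU_{b-1}\otimes\Lambda(\fm_{b-1})\bigr)\otimes\Kos(\sF_b)
\]
is a quasi-isomorphism of differential vertex superalgebras. So is their composite $g\circ\Phi$, whose target $\sU_q\otimes\Kos(\sF)$ has cohomology $\sU_q$. We use it to identify $\sW$ with $\sU_q$.

If a cocycle $A\in\sU\otimes\Lambda(\fm)$ represents $w\in\sW$, then $g\Phi(A)$ is cohomologous to $w\otimes\vac$, by this identification. By \eqref{eq:gQg} and \eqref{eq:gAg}, the action of $w$ on $\qH^p(\cM\otimes\cN)$ is thus carried to its action on the first factor of $\cM\otimes\HH^p(\Kos(\cN))$.
\end{proof}

\noindent The proof also recovers, in type A, the known vanishing of $\qH^p(\sU)$ for $p\ne0$ \cite{Ara15}. The next result is not needed for any cohomology calculation, but it justifies our terminology.

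\begin{proposition}\label{prop:embedding}
For $\sU=\sV^\kk(\fsl_n)$, the map $\Phi$ is injective. For $n=2$ and $\kk\ne-2$, it is the embedding of \cite{Sem,Ada} used in \cite{FFR}.
\end{proposition}
\begin{proof}
Call a vertex algebra \emph{integral} if it has an exhaustive, separated, increasing and $\partial$-stable $\ZZ$-filtration with two properties. First, $A_{(j)}$ raises degrees by at most $\deg A$, and by less if $j\ge0$. Second, the associated graded algebra is a domain. The PBW filtration makes $\sV^\kk(\fsl_n)$ integral, and the property passes to subalgebras.

Suppose that $\sU_b$ is integral. Its current $x$ is non-zero, since otherwise $\sW^\kk(\fsl_n,f)$ would vanish. So $X$ is injective, and hence so is $\Phi_b$. Filter $(\sU_b)_x$ by $\deg X^{-m}u=\deg u-m\deg x$. The required bounds hold for the states of $\sU_b$ and for $x^{-1}$, by \eqref{eq:Ore} and \eqref{eq:inverse}, and so for their normally ordered products. Moving $X^{-m}$ to the right in $X^{-m}u_{(-1)}\vac$ expresses this state through such products without raising the degree. The associated graded algebra is a localisation of a domain. Thus $(\sU_b)_x$ and $\sU_{b-1}$ are integral, and injectivity follows by induction.

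The embedding of \cite{FFR} sends $e$ to $e^c$ and $h$ to $d+\frac\kk2c$, in agreement with \eqref{eq:free}. By the functoriality of localisation, it has the form $(\psi\otimes1)\circ\Phi$ for a graded endomorphism $\psi$ of the Virasoro vertex algebra. The image of the current $f$ involves the Virasoro field, so $\psi$ is non-zero in weight $2$. It is therefore the identity.
\end{proof}

\section{Reduction with spectral flow}\label{sec:flow}

\subsection{Standard modules in type A}

We keep the setting of Theorem~\ref{thm:Koszul} and first locate the Cartan currents. The generators of the half-lattice factor of $\sF_b$ are denoted by $c_b$ and $d_b$. For $h\in\fh^f$, let $J^h_\sW\in\sW$ be the usual current, namely the class of $J^h$ plus its ghost current in $\Lambda(\fm)$.

\begin{lemma}\label{lem:Cartan}
For each coweight $\ell$, there are a coweight $\bar\ell\in\fh^f$, scalars $t_b$ and integers $j_b$ and $j_\alpha$ with
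\[
 \Phi(J^\ell)=J^{\bar\ell}_\sW+\sum_{b>q}\bigl(\tfrac12j_bd_b+t_bc_b\bigr)+\sum_{\chi_\alpha=0}j_\alpha\no{\gamma_\alpha\beta_\alpha}.
\]
The $j_b$ all vanish if and only if $[\ell,f]=0$. In that case, $\bar\ell=\ell$ and $j_\alpha=\alpha(\ell)$.
\end{lemma}
\begin{proof}
Consider the step $\Phi_b$. A coweight $\ell\in\fh_b$ decomposes as $\alpha_b(\ell)H+h$, where $h\in\fh_{b-1}$ is a coweight. By \eqref{eq:free}, $J^H=\frac12(d+\kappa(H,H)c)$. The current
\[
 Y=\kappa(h,H)c+\sum_i\alpha_{ib}(h)\no{\gamma_i\beta_i}
\]
has the same expansions with the fields \eqref{eq:free} as $J^h$ does, so $J^h-Y\in\sU'$. The difference $\widehat J^h-(J^h-Y)$ is a cocycle of weight $1$ in $\Kos(\sF_b)$, hence is exact. Therefore $J^h=J'^h+Y$.

Iterating gives the stated formula, with the $\fh^f$-currents of $\sU_q$ in place of $J_\sW$. If $b$ is maximal with $\alpha_b(\ell)\ne0$, then $j_b=\alpha_b(\ell)\ne0$. No such $b$ exists precisely when $[\ell,f]=0$, and then $h=\ell$ at every step.

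To identify the currents, choose a chain map $\epsilon\colon\Kos(\sF_b)\to\CC$ with $\epsilon(\vac)=1$. The identification at step $b$ is induced by $(1\otimes\epsilon)g_b\Phi_b$. Since $g_b-1$ lowers the $\fu_b$-ghost number, it does not contribute on the cocycle formed by $J^h$ and its $\fm_b$-ghost current. This cocycle is thus sent to $J'^h$ plus its $\fm_{b-1}$-ghost current, as required.
\end{proof}

\begin{definition}\label{def:iH}
For $[\lambda]=([\lambda_b])_{b>q}\in(\CC/\ZZ)^{n-q}$ and a coweight $\ell$, the inverse-reduction functor from $\sW$-modules to $\sU$-modules is
\[
 \iH^\ell_{[\lambda]}(\cM)=\sigma^{\ell-\xi}\bigl(\cM\otimes\cN_{[\lambda]}\bigr),\qquad
 \cN_{[\lambda]}=\bigotimes_{b>q}\Pi^0_{[\lambda_b]}\otimes\bigotimes_{\chi_\alpha=0}\sG^{\alpha(\xi)-1}.
\]
\end{definition}

\noindent For $n=2$, these are the functors of \cite{FFR}, with $\lambda$ shifted by $\kk/2$. The following lemma explains the choice of $\cN_{[\lambda]}$. A module has \emph{positive energy} if it has a $\ZZ_{\ge0}$-grading compatible with the conformal weights of the fields.

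\begin{lemma}
Let $\cM$ be a positive-energy $\sW^\kk(\fsl_n,f)$-module on which $\fh^f$ acts semisimply. Then $\iH^0_{[\lambda]}(\cM)$ is a positive-energy weight module over $\sV^\kk(\fsl_n)$.
\end{lemma}
\begin{proof}
It is a weight module by Lemma~\ref{lem:Cartan}. Give $J^\alpha$ the weight $1-\alpha(\xi)$, which induces the conformal grading of the W-algebra. The constructions of Section~\ref{sec:noflow} respect this grading, provided that we choose the $R_j$ homogeneous, as we may. The fields $e^{\pm c}$, $\gamma_\alpha$ and $\beta_\alpha$ then have weights $0$, $1-\alpha(\xi)$ and $\alpha(\xi)$. On $\sG^{\alpha(\xi)-1}$, the weighted modes of $\gamma_\alpha$ and $\beta_\alpha$ act as those of fields of weights $0$ and $1$ act on $\sG$. So $\cM\otimes\cN_{[\lambda]}$ has positive energy for this grading. Applying $\sigma^{-\xi}$ converts it into the grading in which all currents have weight $1$.
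\end{proof}

\begin{theorem}\label{thm:flow}
Formula \eqref{eq:main} holds for every integrable $\fsl_n$-algebra $\sU$ and every module $\cM$ over $\sW=\qH^0(\sU)$, naturally in $\cM$.
\end{theorem}
\begin{proof}
By \eqref{eq:minus}, the left-hand side of \eqref{eq:main} is $\qH^{p-\nu}$ applied to $\sigma^\ell(\cM\otimes\cN_{[\lambda]})$. By Lemma~\ref{lem:Cartan}, this module is
\[
 \sigma^{\bar\ell}(\cM)\otimes\bigotimes_{b>q}\Pi^{j_b}_{[\lambda_b+t_b]}\otimes\bigotimes_{\chi_\alpha=0}\sG^{\alpha(\xi)-1+j_\alpha}.
\]
Now apply Theorem~\ref{thm:Koszul}, Proposition~\ref{prop:Koszul} and the K\"unneth formula. If $[\ell,f]\ne0$, then some $j_b$ is non-zero and the cohomology vanishes. Otherwise, it is $\sigma^\ell(\cM)$, in degree
\[
 p-\nu=-\sum_{\chi_\alpha=0}\bigl(\alpha(\xi)-1+\alpha(\ell)\bigr)=-\nu-\sum_{\alpha\in\Delta_{>0}}\alpha(\ell).
\]
The last equality uses $\alpha_b(\xi)=1$ and $\alpha_b(\ell)=0$.
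\end{proof}

\begin{remark}
The choice of ghost modules matters, which cannot be seen in rank one. If a factor $\sG^{\alpha(\xi)-1}$ is replaced by a relaxed module on which a mode of $\gamma$ is bijective, then the Koszul complex is acyclic. The composition functor then vanishes for every $\ell$.
\end{remark}

\subsection{Principal W-algebras of arbitrary type}

Now let $\fg$ be any simple Lie algebra, $f$ principal and $\kk$ non-critical. Then $\fm$ is a maximal nilpotent subalgebra. In this subsection, $\alpha_i$ denotes a simple root and $e_i$ its root vector, with $\chi(e_i)=1$. Extend $\chi$ by zero to $\fm+t\fg[t]$. A $\sV^\kk(\fg)$-module is an \emph{Iwahori--Whittaker module} if each vector is killed by all sufficiently long products of the operators $y+\chi(y)$, $y\in\fm+t\fg[t]$.

We use the following result, transported by $\sigma^\xi$ and written in the normalisation \eqref{eq:minus}. The category $\mathscr O$ is that of \cite{DR}. It contains the Verma modules and their simple quotients.

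\begin{theorem}[{\cite[Thm.~7.2.1]{Ras}, \cite[Thm.~5.1.4]{DR}}]\label{thm:DR}
The minus reduction of an Iwahori--Whittaker module is concentrated in degree $-\dim\fm$. In this degree, it restricts to an equivalence between a full subcategory of Iwahori--Whittaker modules and category $\mathscr O$ of $\sW^\kk(\fg,f)$.
\end{theorem}

Let $\cX$ correspond to $\cM\in\mathscr O$ under this equivalence. Let $T$ be the adjoint torus, so that $\CC[T]$ has a basis of characters $\tau^\mu$ indexed by the root lattice. We make $\widetilde\cX=\CC[T]\otimes\cX$ a $\sV^\kk(\fg)$-module by letting a current $J(z)$ of $\fh$-weight $\alpha$ act as $\tau^\alpha\otimes J(z)$. Fix $\lambda\in\fh^*$. For $h\in\fh$, put
\[
 \nabla_h(\tau^\mu\otimes w)=\tau^\mu\otimes\bigl((\mu+\lambda)(h)-J^h_{(0)}\bigr)w .
\]
The $\nabla_h$ and the $\tau^\mu$ commute with the currents. They define an action of the algebra $\mathscr D_T$ of differential operators on $T$. Following \cite{Nil}, we set
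\[
 \wH_{[\lambda]}(\cM)=\widetilde\cX\Big/\sum_h\nabla_h\widetilde\cX .
\]
This is a weight module with weights in $[\lambda]$, and $t\fg[t]$ acts on it locally nilpotently.

\begin{theorem}\label{thm:types}
The module $\qH^p_-\bigl(\sigma^\ell\wH_{[\lambda]}(\cM)\bigr)$ is isomorphic to $\cM$ if $\ell=0$ and $p=\rk\fg-\dim\fm$. Otherwise, it is zero.
\end{theorem}
\begin{proof}
Recall Kashiwara's lemma: a $\mathscr D_T$-module supported at a point has the form $\delta\otimes E$, functorially. Here $E$ is a vector space and the delta module $\delta$ is free of rank one over $\mathrm{Sym}\,\fh$.

Filter $\cX$ by the annihilators of the powers of $[\fm,\fm]$. On each graded piece, the $e_{i(0)}$ commute and the $e_{i(0)}+1$ are locally nilpotent. Together with $\fh$, they make the piece a $\mathscr D_T$-module supported at a point. Hence $\cX$ is free over $\mathrm{Sym}\,\fh$. The Koszul complex of the $\nabla_h$ on $\widetilde\cX$ is therefore a finite resolution of $\wH_{[\lambda]}(\cM)$. Similarly, the Koszul complex of the $\tau^{\alpha_i}-1$ is a finite resolution of $\cX$.

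Each $\qH^p_-(\sigma^\ell\widetilde\cX)$ carries commuting actions of $\mathscr D_T$ and the W-algebra. Apply \eqref{eq:homotopy} with $\alpha=\alpha_i$ and $j=-1-\alpha_i(\ell)$. It shows that $\tau^{\alpha_i}-\delta_{\alpha_i(\ell),0}$ is homotopic to
\[
 \tau^{\alpha_i}\otimes(e_{i(0)}+1)+B^{\alpha_i}_{(j)},
\]
which is locally nilpotent by Lemma~\ref{lem:vanish}. If $\ell\ne0$, then some $\tau^{\alpha_i}$ is both invertible and locally nilpotent on the cohomology. The cohomology thus vanishes, and the first resolution gives the claim.

If $\ell=0$, then the cohomology is supported at $1\in T$. So $\qH^p_-(\widetilde\cX)=\delta\otimes E^p$ for W-algebra modules $E^p$. Both Koszul complexes of $\delta$ have one-dimensional cohomology, in degree $0$ for the $\nabla_h$ and in degree $-\rk\fg$ for the $\tau^{\alpha_i}-1$. The spectral sequences of the two finite resolutions therefore degenerate, giving
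\[
 \qH^p_-\bigl(\wH_{[\lambda]}(\cM)\bigr)\cong E^p\cong\qH_-^{p-\rk\fg}(\cX).
\]
Theorem~\ref{thm:DR} completes the proof.
\end{proof}

\section{Applications to costandard $\sL_\kk(\fsl_2)$-modules at admissible level}\label{sec:adm}

\subsection{Weight modules}

Let $\kk=-2+\uu/\vv$, where $\uu,\vv\ge2$ are coprime, and let $1\le r\le\uu-1$ and $1\le s\le\vv-1$. We use the labels of \cite{CR,FFR}, where the following facts may be found.

The simple modules of the Virasoro minimal model are the $L_{r,s}\cong L_{\uu-r,\vv-s}$. Every simple weight $\sL_\kk(\fsl_2)$-module is either standard or a spectral flow of a highest-weight module $\cD^+_{r,s}$. The conjugate modules $\cD^-_{r,s}$ satisfy
\begin{equation}\label{eq:Dflow}
 \cD^+_{r,s}\cong\sigma(\cD^-_{\uu-r,\vv-1-s})\quad(s\ne\vv-1),\qquad\cD^+_{r,\vv-1}\cong\sigma^2(\cD^-_{r,\vv-1}).
\end{equation}
The reducible standard and costandard modules are the spectral flows of the non-split extensions
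\begin{align}
 0\longrightarrow\cD^-_{\uu-r,\vv-s}\longrightarrow\cR^-_{\uu-r,\vv-s}&\longrightarrow\cD^+_{r,s}\longrightarrow0,\label{eq:std}\\
 0\longrightarrow\cD^+_{r,s}\longrightarrow\cR^+_{r,s}&\longrightarrow\cD^-_{\uu-r,\vv-s}\longrightarrow0,\label{eq:costd}
\end{align}
respectively. As $\cR^-_{r,s}$ is an inverse reduction of $L_{r,s}$ \cite{Ada}, formula \eqref{eq:FFR} gives
\begin{equation}\label{eq:Rminus}
 \qH^p_-(\sigma^\ell\cR^-_{r,s})\cong\delta_{p,0}\,\delta_{\ell,0}\,L_{r,s}.
\end{equation}

\subsection{Reduction of the costandard modules}

Fix $r$. For a positive integer $m=j\vv+s_m$ with $0\le s_m<\vv$, put $r_m=r$ if $j$ is even and $r_m=\uu-r$ if $j$ is odd. Let $L_{[m]}=L_{r_m,s_m}$ if $s_m\ne0$, and let $L_{[m]}=0$ otherwise.

\begin{theorem}\label{thm:costandard}
With $p_0=-\ell-1-\lfloor(s-\ell)/\vv\rfloor$, we have
\[
 \qH^p_-(\sigma^\ell\cR^+_{r,s})\cong
 \begin{cases}
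  L_{r,s}&\text{if $\ell=0$ and $p=0$,}\\
  L_{[s-\ell]}&\text{if $\ell<0$ and $p\in\{p_0,p_0+1\}$,}\\
  0&\text{otherwise.}
 \end{cases}
\]
\end{theorem}
\begin{proof}
We first show that
\begin{equation}\label{eq:Dplus}
 \qH^p_-(\sigma^\ell\cD^+_{r,s})\cong
 \begin{cases}
  \delta_{p,p_0}\,L_{[s-\ell]}&\text{if $\ell<0$,}\\
  0&\text{if $\ell\ge0$.}
 \end{cases}
\end{equation}
Up to conventions, this is a case of Dhillon's theorem \cite{Dhi}. We include a direct argument to fix the degrees.

For $\ell\ge0$, the mode $e_{(0)}$ is locally nilpotent on $\sigma^\ell\cD^+_{r,s}$, so Lemma~\ref{lem:vanish} applies. For $\ell<0$, put $m_0=s-\ell$. For $m\ge s$ not divisible by $\vv$, let $m^+$ be the next such integer and define
\[
 \mathcal A_m=\sigma^{m-m_0}\cD^+_{r_m,s_m},\qquad\mathcal B_m=\sigma^{m-m_0}\cR^-_{\uu-r_m,\vv-s_m}.
\]
Then $\mathcal A_s=\sigma^\ell\cD^+_{r,s}$, while \eqref{eq:Dflow} and \eqref{eq:std} give exact sequences
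\begin{equation}\label{eq:ladder}
 0\longrightarrow\mathcal A_m\longrightarrow\mathcal B_{m^+}\longrightarrow\mathcal A_{m^+}\longrightarrow0 .
\end{equation}
The reduction of $\mathcal A_m$ vanishes for $m\ge m_0$. By \eqref{eq:Rminus}, that of $\mathcal B_m$ vanishes unless $m=m_0$. If $\vv$ divides $m_0$, it follows that every $\mathcal A_m$ has zero reduction. Otherwise, the $\mathcal A_m$ with $m^+=m_0$ has reduction $L_{[m_0]}$ in degree $0$, and each earlier sequence \eqref{eq:ladder} raises the degree by one. There are $m_0-s-1-\lfloor m_0/\vv\rfloor=p_0$ earlier sequences. This proves \eqref{eq:Dplus}.

By \eqref{eq:std}, \eqref{eq:Rminus} and \eqref{eq:Dplus}, the reduction of $\sigma^\ell\cD^-_{\uu-r,\vv-s}$ is zero for $\ell>0$, is $L_{r,s}$ in degree $0$ for $\ell=0$, and is $L_{[s-\ell]}$ in degree $p_0+1$ for $\ell<0$. The connecting maps of \eqref{eq:costd} go from $\qH^p_-$ of this module to $\qH^{p+1}_-(\sigma^\ell\cD^+_{r,s})$. They all vanish for degree reasons, and the theorem follows.
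\end{proof}

\noindent Thus \eqref{eq:FFR} fails for the reducible costandard modules, although the two extra cohomology groups cancel in the Euler characteristic. The proof also shows how far reduction is from being exact, a question raised in \cite{FFR}.

\begin{corollary}
On weight $\sL_\kk(\fsl_2)$-modules of finite length, $\qH^p_-$ vanishes for $p<0$ and is non-zero for every $p\ge0$. The functor $\qH^0_-$ is left exact but not right exact.
\end{corollary}
\begin{proof}
No simple module has cohomology in negative degree, by \eqref{eq:FFR} and \eqref{eq:Dplus}. This gives the vanishing and the left exactness. For large $m_0$ not divisible by $\vv$, the $\mathcal A_m$ realise all degrees from $0$ to $p_0$. Finally, $\qH^0_-$ does not preserve the surjection in \eqref{eq:ladder} when $(m^+)^+=m_0$.
\end{proof}

\appendix

\section{Cohomology calculations}\label{app}

Here we compute the Koszul complexes \eqref{eq:Koszul} with a single factor. The half-lattice case is equivalent to \eqref{eq:FFR}, but we give an independent proof.

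\begin{proposition}\label{prop:Koszul}
For the currents $\gamma\varphi^*$ and $(e^c+1)\varphi^*$, respectively,
\[
 \HH^p\bigl(\Kos(\sG^j)\bigr)\cong\delta_{p,-j}\,\CC,\qquad\HH^p\bigl(\Kos(\Pi^j_{[\lambda]})\bigr)\cong\delta_{p,0}\,\delta_{j,0}\,\CC .
\]
For $\sG$ and $\Pi$ themselves, the cohomology is spanned by the class of the vacuum.
\end{proposition}
\begin{proof}
The differential of $\Kos(\sG^j)$ is $\sum_m\gamma_{(m)}\varphi^*_{(-m-1)}$. The complex is the restricted tensor product, over $m\in\ZZ$, of two-term complexes
\[
 \CC[y_m]\xrightarrow{\ \gamma_{(m)}\ }\CC[y_m].
\]
These lie in degrees $(-1,0)$ for $m<0$ and in degrees $(0,1)$ for $m\ge0$. For $m<-j$, the map is multiplication by $y_m$, which is injective with one-dimensional cokernel. For $m\ge-j$, it is $-\partial/\partial y_m$, which is surjective with one-dimensional kernel. The K\"unneth formula applies, because the restricted product is a direct limit of finite ones. The cohomology is thus one-dimensional, and the degrees add up to $-j$.

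In $\Pi$, the fields $\gamma=e^c$ and $\beta=\frac12(c+d)_{(-1)}e^{-c}$ generate a copy of $\sG$ \cite{FMS}. Give $e^{\pm c}$ weight $0$ and $c$ and $d$ weight $1$. Apply the Stone--von Neumann theorem to the modes $\gamma_{(m)}$ and $\beta_{(-m-1)}$ with $m\ne-1$. This gives $\Pi=\Omega\otimes\mathrm{Fock}$, with $\Omega\supseteq\CC[e^{\pm c}]$. In both $\Pi$ and $\CC[e^{\pm c}]\otimes\mathrm{Fock}$, each eigenspace of $d_{(0)}$ has graded dimension $\prod_{i\ge1}(1-\mathsf q^i)^{-2}$. Hence $\Omega=\CC[e^{\pm c}]$, and $\gamma_{(-1)}$ acts on it as multiplication by $e^c$.

So $\Kos(\Pi)$ differs from $\Kos(\sG)$ only in the factor $m=-1$, which is now multiplication by $e^c+1$ on $\CC[e^{\pm c}]$. This is again injective, with cokernel spanned by $1$. Flowing by $\lambda c$ does not change the complex. Finally, if $j\ne0$, then $e^c_{(-1-j)}$ is bijective on $\Pi^j_{[\lambda]}$ and Lemma~\ref{lem:vanish} applies.
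\end{proof}

\end{document}
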